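\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ol}{\mathfrak{o}}
\newcommand{\al}{\alpha}
\newcommand{\radius}{p^{-\frac{1}{p-1}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity at all radii and in the limit]{Regularity of $p$-adic Distribution Algebras at All Radii and in the Limit}
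\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 16E10, 16E65}

\begin{abstract}
For a compact $p$-adic Lie group of dimension $d$, over any base field and with any complete coefficient field, we prove that every norm completion of the distribution algebra is Auslander regular of global dimension $d$. The distribution algebra itself has self-injective dimension $d$, and all its finitely generated modules satisfy the Auslander condition. Regularity does not survive the passage to the limit: whenever the Lie algebra is not solvable, there is a finitely presented module of infinite flat dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite extension of $\Q_p$ and $G$ a compact locally $L$-analytic group of dimension $d$. The algebra $D(G,K)$ of $K$-valued locally analytic distributions is the projective limit of Banach algebras $D_r(G,K)$, $p^{-1}\leq r<1$. The dimension theory of admissible locally analytic representations rests on the homological properties of these completions.

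For $L=\Q_p$, discretely valued $K$ and $r\in p^\Q\cap(p^{-1},1)$, Schneider and Teitelbaum proved that $D_r(G,K)$ is Auslander regular of global dimension $\leq d$ (\cite{ST}, Thm.~8.9). Schmidt extended this to arbitrary $L$ (\cite{S}, Thm.~7.6), for a cofinal set of radii whose complement contains infinitely many intervals. Using almost mathematics, Bode removed the hypothesis on $K$ and showed that the global dimension equals $d$, again for a cofinal set of radii (\cite{Bo}, Thm.~1.1(iii)). In view of such results $D(G,K)$ is called ``almost'' Auslander regular in \cite{S}. This leaves two questions: whether every radius is good, and whether the word ``almost'' can be dropped. We answer both.

\begin{main}
Let $G$ be a compact locally $L$-analytic group of dimension $d$ and let $K$ be any complete nonarchimedean extension of $L$.
\begin{enumerate}
\item[(i)] For every real number $p^{-1}\leq r<1$ the algebra $D_r(G,K)$ is noetherian and Auslander regular of global dimension $d$. All transition maps are flat on both sides.
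\item[(ii)] As an abstract ring, $D(G,K)$ has left and right self-injective dimension $d$, and all its finitely generated modules satisfy the Auslander condition. Every coadmissible module has injective dimension $\leq d$.
\item[(iii)] If $d\geq1$, the global dimension of $D(G,K)$ exceeds $d$. If the Lie algebra of $G$ is not solvable, there is a finitely presented (hence coadmissible) $D(G,K)$-module of infinite flat dimension.
\end{enumerate}
\end{main}

In (i) the norms may come from any open normal uniform subgroup of $G$; condition (L) of \cite{S} is not needed. In (ii) neither the modules nor the submodules occurring in the Auslander condition have to be coadmissible. For coadmissible ones the condition is known, cf.\ \cite{ST}, Sect.~8 and \cite{ABW}. Thus $D(G,K)$ is Auslander--Gorenstein in every respect except the noetherian property. By (iii) it is not regular even in the weakest sense for groups such as $\mathrm{SL}_2(\Z_p)$ or $\mathrm{GL}_n(\ol_L)$, $n\geq2$. We do not decide whether the weak global dimension is finite when the Lie algebra is solvable of dimension $\geq2$.

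The paper is arranged as follows. Section 2 contains a division lemma for completed enveloping algebras which handles two radii at once. It adapts Gr\"obner bases over Tate algebras (cf.\ \cite{CVV}), and its auxiliary degree is suggested by the flatness argument of Berthelot and Emerton (\cite{E}, 5.3). With it, the classical filtration methods of \cite{LVO} work for real-valued filtrations (section 3), and no almost mathematics is required. In section 4 we write $D_r(G,K)$, for every $r$, as a crossed product over a completed enveloping algebra. Decompositions of this kind go back to Frommer and Kohlhaase (\cite{Ko}, 1.4); see also \cite{S}, Sect.~6 and \cite{AW}, Sect.~10. For the Fr\'echet--Stein property over general $K$ compare \cite{A}. Part (i) follows in section 5, and section 6 treats (ii) and the first assertion of (iii). In section 7 we construct the module of infinite flat dimension from a periodic complex of $\mathfrak{sl}_2$-modules. Testing it against a product of free modules is an idea from Chase's work on coherence \cite{Ch}.

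\medskip
\noindent{\it Notations.} We normalize $|p|=p^{-1}$ and write $\ol$ for the valuation ring of $L$. The Lie algebra of $G$ is $\lie$, $\lie_K:=K\otimes_L\lie$, and $G_0$ is the underlying locally $\Q_p$-analytic group. Put $\kappa:=1$ for odd $p$ and $\kappa:=2$ for $p=2$. A module $M$ over a ring $R$ satisfies the {\it Auslander condition} if $\Ext^j_R(Y,R)=0$ for all $j<i$ and all submodules $Y\subseteq\Ext^i_R(M,R)$. A noetherian ring of finite global dimension is {\it Auslander regular} if this holds for all finitely generated left and right modules. Complexes are graded homologically, and $X[a]$ is $X$ moved up by $a$ degrees.

\section{Division in completed enveloping algebras}

In this section and the next, $\fh$ is a Lie algebra over $K$ with basis $x_1,\dots,x_d$. Call a real number $s>0$ {\it allowed} if it bounds the absolute values of the structure constants. On $U(\fh)$ put
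\[\Big\|\sum_\al a_\al x^\al\Big\|_s:=\max_\al|a_\al|s^{|\al|},\qquad x^\al:=x_1^{\al_1}\cdots x_d^{\al_d}.\]
Reordering a product of monomials shows that this norm is submultiplicative for allowed $s$, and that
\begin{equation}\label{pbw}
x^\beta x^\gamma=x^{\beta+\gamma}+(\text{terms of degree}<|\beta|+|\gamma|).
\end{equation}
By submultiplicativity the norm depends only on $s$ and on the lattice spanned by the $x_i$. Let $A_s$ be the completion, and put $A_\infty:=U(\fh)$. The opposite algebra is of the same type, so it is enough to treat left modules.

A {\it weighted free} $A_s$-module is a module $F=\bigoplus_{j=1}^nA_sv_j$ together with real numbers $w_j>0$. For allowed $s'\leq s$ it carries the norm $\|\sum a_jv_j\|_{s'}:=\max\|a_j\|_{s'}w_j$. We order its monomials $x^\al v_j$ first by $|\al|$, then lexicographically by $\al$, then by $j$. This is a well-ordering.

\begin{lemma}\label{division}
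Let $s'$ be allowed, $s'\leq s\leq\infty$, and let $N$ be a submodule of a weighted free $A_s$-module $F$.
\begin{enumerate}
\item[(a)] There are nonzero $f_1,\dots,f_t\in N$ such that every $f\in N$ can be written
\[f=\sum_ia_if_i\quad\text{with}\quad a_i\in A_s,\quad\|a_i\|_{s'}\|f_i\|_{s'}\leq\|f\|_{s'}.\]
\item[(b)] Let $s=s'$ and let $N\subseteq N'\subseteq F$ be submodules. If every nonzero $y\in N'$ satisfies $\|y-y_0\|_s<\|y\|_s$ for some $y_0\in N$, then $N=N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta:=s/s'$. For $k\in\N_0$ define
\[\Big|\sum a_{\al j}x^\al v_j\Big|_k:=\max_{a_{\al j}\neq0}|a_{\al j}|\,w_j\,s'^{\,|\al|}\,\theta^{\max(|\al|-k,0)},\]
and likewise on $A_s$. For $s<\infty$ this equals $\max(\|f\|_{s'},\theta^{-k}\|f\|_s)$. For $s=\infty$ it is to be read as $\|f\|_{s'}$ if $\deg f\leq k$, and as $\infty$ otherwise. In both cases $F_{(k)}:=\{f:|f|_k<\infty\}$ is a Banach space and $|af|_{k+l}\leq|a|_l|f|_k$. Moreover $|f|_k\geq\|f\|_{s'}$, with equality for $k$ large in terms of $f$. For nonzero $f\in F_{(k)}$ let $\lm_k(f)$ be the largest monomial whose term attains $|f|_k$.

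Say that $(x^\gamma v_j,l)$ {\it divides} $(x^{\beta+\gamma}v_j,k)$ if $\beta\in\N_0^d$, $k\geq l$, and the integers $|\gamma|-l$ and $|\beta|-(k-l)$ are both $\geq0$ or both $\leq0$. In that case
\begin{equation}\label{mult}
|x^{\beta+\gamma}v_j|_k=|x^\beta|_{k-l}\,|x^\gamma v_j|_l.
\end{equation}
Consider all pairs $(\lm_k(f),k)=(x^\al v_j,k)$ with $0\neq f\in N\cap F_{(k)}$. For each $j$ and each sign of $|\al|-k$, apply Dickson's lemma to the vectors $(\al,k,\big||\al|-k\big|)\in\N_0^{d+2}$. We obtain finitely many $f_i\in N$ and $k_i\in\N_0$ such that each of these pairs is divisible by some $(\lm_{k_i}(f_i),k_i)$. Write $f_i=f_i'+f_i''$, where $f_i'$ collects the terms with monomial $\leq\lm_{k_i}(f_i)$. The terms of $f_i$ tend to zero, so there is $0<\epsilon<1$ with $|f_i''|_{k_i}\leq\epsilon|f_i|_{k_i}$ for all $i$.

Now let $0\neq f\in N$ and fix $k$ with $c:=|f|_k=\|f\|_{s'}$. Call a monomial $\mu$ {\it reducible} if $(\mu,k)$ is divisible by one of the chosen pairs. Let $y\in N$ with $|y|_k\leq c$, and suppose $y$ has a term $a\mu$ with $\mu$ reducible and $|a\mu|_k>\epsilon c$. Take $\mu$ maximal. By (\ref{pbw}) and (\ref{mult}) there are $i$, $\beta$ and $b\in K$ with
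\[bx^\beta f_i'=a\mu+(\text{smaller monomials}),\qquad|bx^\beta|_{k-k_i}|f_i|_{k_i}=|a\mu|_k\leq c.\]
Since $|bx^\beta f_i''|_k\leq\epsilon c$, every term of $y-bx^\beta f_i$ with a reducible monomial $\geq\mu$ has norm $\leq\epsilon c$. Starting from $y=f$, finitely many such steps lead to an element $y\in N$ all of whose reducible terms have norm $\leq\epsilon c$. If $y\neq0$ then $\lm_k(y)$ is reducible, so $|y|_k\leq\epsilon c$.

Repeat this with $\epsilon c,\epsilon^2c,\dots$ in place of $c$, keeping $k$ fixed. By completeness $f=\sum_{k_i\leq k}a_if_i$ with $a_i\in A_s$ and $|a_i|_{k-k_i}|f_i|_{k_i}\leq c$. This proves (a). In (b) the modules $N$ and $N'$ have the same leading monomials. Hence the $f_i$ chosen for $N$ also serve for $N'$, and they generate it.
\end{proof}

Call a map of weighted free modules {\it strict} (for $\|.\|_{s'}$) if it does not increase norms and each element of its image has a preimage of the same norm. Using the $\|f_i\|_{s'}$ as weights, (a) says that every submodule is the image of a strict map. For $s=s'$ it follows that submodules are complete, hence closed.

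\begin{corollary}\label{flat}
For allowed $s'$ and $s'\leq s\leq\infty$ the ring $A_s$ is noetherian, and $A_{s'}$ is flat over $A_s$ on both sides.
\end{corollary}

\begin{proof}
The first claim is contained in (a). Given a left ideal $I\subseteq A_s$, two applications of (a) give an exact sequence $F_2\to F_1\to A_s$ of weighted free modules, with maps strict for $\|.\|_{s'}$ and with cokernel $A_s/I$. Completion with respect to $\|.\|_{s'}$ preserves exactness of such a sequence. On these modules it coincides with $A_{s'}\otimes_{A_s}-$. Thus $\Tor_1^{A_s}(A_{s'},A_s/I)=0$.
\end{proof}

\section{Filtrations}

Fix an allowed $s$ and write $A:=A_s$, $\|.\|:=\|.\|_s$. For a normed space $V$ put
\[\gr V:=\bigoplus_{c>0}\{v:\|v\|\leq c\}/\{v:\|v\|<c\}.\]
The ring $\mathbf k:=\gr K$ is a domain whose nonzero homogeneous elements are units. In particular, graded $\mathbf k$-modules are free. Let $\mathbf k'$ be its field of fractions and $R:=\gr A$.

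\begin{lemma}\label{graded}
The ring $\mathbf k'\otimes_{\mathbf k}R$ is Auslander regular of global dimension $\leq d$.
\end{lemma}

\begin{proof}
The ordered monomials in the principal symbols of the $x_i$ form a $\mathbf k$-basis of $R$. The commutator of two of these symbols is a $\mathbf k$-linear combination of the symbols. So $\mathbf k'\otimes_{\mathbf k}R$ is the enveloping algebra of a $d$-dimensional Lie algebra over $\mathbf k'$. Its degree filtration has a polynomial ring in $d$ variables as graded ring, and both properties lift (\cite{LVO}, II.3.1.4, III.2.2.5).
\end{proof}

Let $X,Y$ be graded $R$-modules, where $X$ has a resolution by finitely generated graded free modules. Then $\Ext_R^j(X,Y)$ is graded. It therefore embeds in its base change to $\mathbf k'$, which is the corresponding Ext group over $\mathbf k'\otimes R$. Consequently, vanishing of such Ext groups can be checked over $\mathbf k'\otimes R$.

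\begin{proposition}\label{envelope}
The ring $A$ is Auslander regular of global dimension $d$.
\end{proposition}

\begin{proof}
Let $M=F_0/N$ with $F_0$ weighted free, and put $\gr M:=\gr F_0/\gr N$. Lemma \ref{division} gives a weighted free resolution $(F_\bullet,\partial)$ of $M$ with strict differentials. Then $\gr F_\bullet$ resolves $\gr M$. Indeed, if $\|\partial y\|<\|y\|$, we can change $y$ by an element of smaller norm to obtain a cycle. In positive degree this cycle is the boundary of an element of the same norm.

Let $B^i\subseteq Z^i\subseteq F_i^*$ be the coboundaries and cocycles of $\Hom_A(F_\bullet,A)$, where $F_i^*$ has the inverse weights. Inside $\gr F_i^*=\Hom_R(\gr F_i,R)$ we have
\begin{equation}\label{sandwich}
\im(\gr\partial^*)\subseteq\gr B^i\subseteq\gr Z^i\subseteq\ker(\gr\partial^*).
\end{equation}
Together with Lemma \ref{division}(b) this shows
\begin{equation}\label{vanish}
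\Ext^i_R(\gr M,R)=0\quad\Longrightarrow\quad\Ext_A^i(M,A)=0.
\end{equation}

Let $Y=Z'/B^i$ be a submodule of $\Ext^i_A(M,A)$. Write $Z'$ as the image of a strict map $F'\to F_i^*$, and let $N'\subseteq F'$ be the preimage of $B^i$. Then $Y=F'/N'$, and strictness gives $\gr F'/\gr N'=\gr Z'/\gr B^i$. By (\ref{sandwich}), $\gr Y$ is thus a subquotient of $\Ext^i_R(\gr M,R)$. The Auslander condition for $\mathbf k'\otimes R$ and the long exact sequence yield $\Ext_R^j(\gr Y,R)=0$ for $j<i$. Now (\ref{vanish}), for right modules, gives $\Ext^j_A(Y,A)=0$ for $j<i$. This is the Auslander condition.

Next let $\Omega:=\partial F_{d+1}\subseteq F_d$. By Lemma \ref{graded} we have $\Ext_R^{d+1}(\gr M,\gr\Omega)=0$, so there is a graded retraction $\gr F_d\to\gr\Omega$. Lift it to an $A$-linear map $\tau:F_d\to\Omega$ which does not increase norms. Then $1-\tau$ strictly decreases the norm of the image in $\Omega$ of each basis vector of $F_{d+1}$. By strictness, $1-\tau$ has operator norm $<1$ on the Banach space $\Omega$. Hence $\tau|_\Omega$ is invertible and $\Omega$ is a direct summand of $F_d$. So $M$ has projective dimension $\leq d$.

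Finally, $|\mathrm{tr}\,\mathrm{ad}\,x_i|\leq s$, so the one-dimensional $\fh$-module $\bigwedge^d\fh$ is an $A$-module. By Corollary \ref{flat} and Poincar\'e duality,
\[\textstyle\Ext^d_A(A\otimes_{U(\fh)}K,\bigwedge^d\fh)=H^d(\fh,\bigwedge^d\fh)\neq0.\qedhere\]
\end{proof}

\section{The lower $p$-series and arbitrary radii}

We first recall the norms (cf.\ \cite{S}, Sect.~3). Fix an open normal subgroup $H\subseteq G$ which is uniform, with minimal topological generators $h_1,\dots,h_{d_0}$. Put $b_i:=h_i-1$ and $H_m:=H^{p^m}$. Then $\Lambda:=\log H$ is a $\Z_p$-lattice in $\lie$ with basis $(\log h_i)_i$ and $[\Lambda,\Lambda]\subseteq p^\kappa\Lambda$ (\cite{DDMS}, Chs.~4 and 9). In the distribution algebra, $\log h$ is given by the logarithm series in $h-1$.

Let $p^{-1}\leq r<1$ be real and $\rho:=r^\kappa$. The norm $\|\sum a_\al\mathbf b^\al\|_r:=\max|a_\al|\rho^{|\al|}$ on $D(H_0,L)$ is submultiplicative (\cite{ST}, Prop.~4.2); here, and only in this symbol and its completion, the index $0$ on $H$ denotes restriction of scalars. Since $\|h-1\|_r\leq\rho$ for all $h\in H$, conjugation by $G$ is isometric. Hence the maximum norm on $D(G_0,L)=\bigoplus_{g\in G/H}D(H_0,L)g$ is submultiplicative as well. The kernel of $D(G_0,L)\to D(G,L)$ is generated as a right ideal by
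\[\fn:=\ker(L\otimes_{\Q_p}\lie\to\lie)\]
(\cite{S}, Lem.~5.1). The algebra $D_r(G,L)$ is the quotient of the completion $D_r(G_0,L)$ by the closure of this kernel. We put
\[D_r:=D_r(G,K):=K\widehat\otimes_LD_r(G,L),\qquad D:=D(G,K):=\varprojlim_rD_r.\]
For discretely valued $K$ these are the algebras of \cite{ST} and \cite{S}.

Let $m(r)$ be the least integer $m\geq0$ with $\rho^{p^m}<\radius$, and put
\[s(r):=p^{m(r)}\rho^{p^{m(r)}}=\max_{j\geq0}p^j\rho^{p^j}.\]
Both are nondecreasing in $r$, $m(r)$ is unbounded, and $s(r)\geq p^{-\kappa}$. From now on $A_s$ denotes the completion of $U(\lie_K)$ formed with an $\ol$-basis of $\ol\Lambda\subseteq\lie$. All $s\geq p^{-\kappa}$ are allowed.

\begin{proposition}\label{crossed}
The map $U(\lie_K)\to D_r$ extends to a topological embedding of $A_{s(r)}$. Its image contains $H_{m(r)}$ and is normalized by $G$, and
\[D_r=\bigoplus_{g\in G/H_{m(r)}}A_{s(r)}\,g.\]
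\end{proposition}

\begin{proof}
By base change we may assume $K=L$. Write $m:=m(r)$.

Consider first the completion of $L[b]$ for the Gauss norm with $\|b\|=\rho$. For $\radius\leq\|y\|<1$ one has $\|(1+y)^p-1\|\leq\|y\|^p$. By induction, the monic polynomial $c:=(1+b)^{p^m}-1$ has the same norm $\rho^{p^m}$ as its leading term. Hence the $c^ab^j$, $a\geq0$, $0\leq j<p^m$, form an orthogonal basis. Since $\|c\|<\radius$, the element $x:=\log(1+c)$ satisfies $\|x-c\|<\|c\|$. So the $x^ab^j$ form an orthogonal basis too, with norms $\rho^{ap^m+j}$.

As a Banach space, $D_r(H_0,L)$ is the completed tensor product of $d_0$ such algebras via ordered multiplication. With $x_i:=p^m\log h_i$, the ordered products $\prod_ix_i^{a_i}b_i^{j_i}$, $0\leq j_i<p^m$, are therefore an orthogonal basis. Taking $j=0$, we see that the closure $B$ of $U(L\otimes_{\Q_p}\lie)$ is the algebra of section 2 for the lattice $\ol\otimes_{\Z_p}\Lambda$ and the radius $s(r)$.

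The $b_i^j$ and the $h_i^j$ with $0\leq j<p^m$ span the same space. Hence $D_r(H_0,L)$ is the direct sum, over $j$, of the closed spans of the elements
\[x_1^{a_1}h_1^{j_1}\cdots x_{d_0}^{a_{d_0}}h_{d_0}^{j_{d_0}}=y_1^{a_1}\cdots y_{d_0}^{a_{d_0}}\,\mathbf h^j,\qquad a\in\N_0^{d_0}.\]
Here $\mathbf h^j:=h_1^{j_1}\cdots h_{d_0}^{j_{d_0}}$ and $y_i:=\mathrm{Ad}(h_1^{j_1}\cdots h_{i-1}^{j_{i-1}})x_i$. As $H$ acts trivially on $\Lambda/p\Lambda$, the $y_i$ form a basis of $p^m\Lambda$. By the Poincar\'e--Birkhoff--Witt theorem the $j$-th closed span is $B\mathbf h^j$. The $\mathbf h^j$ represent $H/H_m$. Also $H_m\subseteq B$, because $h_i^{p^m}=\exp(x_i)\in B$. Since $G$ normalizes $B$, we obtain $D_r(G_0,L)=\bigoplus_{g\in G/H_m}Bg$.

The closure of $\fn D_r(G_0,L)$ is $\bigoplus_gJg$, where $J$ is the closure of $\fn B$. Choose a basis of $\ol\otimes_{\Z_p}\Lambda$ consisting of a basis of its intersection with $\fn$, followed by lifts of a basis of $\ol\Lambda$. Then $J$ is the closed span of the ordered monomials which involve an element of $\fn$. Thus $B/J=A_{s(r)}$.
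\end{proof}

The left ideal $A_s\lie$ is closed, so it is the kernel of the augmentation. Therefore
\begin{equation}\label{smooth}
D_r/D_r\lie=K[G/H_{m(r)}].
\end{equation}

\section{Regularity}

We can now prove part (i) of the theorem. We use the following fact (\cite{S}, Lem.~7.2 and Cor.~7.3). Let $R_1$ be a crossed product of a ring $R_0$ with a finite group whose order is invertible in $R_0$. If $R_0$ is Auslander regular then so is $R_1$, and the global dimensions agree.

\begin{theorem}\label{allradii}
For all real $p^{-1}\leq r'\leq r<1$ the ring $D_r$ is Auslander regular of global dimension $d$, and $D_{r'}$ is flat on both sides over $D_r$ and over $U(\lie_K)$.
\end{theorem}

\begin{proof}
The first claim follows from Propositions \ref{envelope} and \ref{crossed}. The ring $D_{r'}$ is free over $A_{s(r')}$. By Corollary \ref{flat} it is flat over $U(\lie_K)$ and over $A:=A_{s(r)}$. Any $D_r$-module $M$ is a direct summand of $D_r\otimes_AM$, via $y\mapsto|\Gamma|^{-1}\sum_{g\in\Gamma}g\otimes g^{-1}y$ with $\Gamma:=G/H_{m(r)}$. So a $D_r$-module which is flat over $A$ is flat over $D_r$.
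\end{proof}

In particular $D$ is Fr\'echet--Stein. For a $D$-module $M$ write $M_r:=D_r\otimes_DM$. We will use the following results of \cite{ST}, Sect.~3, whose proofs do not depend on the valuation of $K$ being discrete.
\begin{itemize}
\item Each $D_r$ is flat over $D$.
\item The functor $M\mapsto(M_r)_r$ is an exact equivalence from the abelian category of coadmissible modules to that of families of finitely generated $D_r$-modules compatible with base change. Finitely presented modules are coadmissible.
\item For coadmissible $M$ one has $M=\varprojlim M_r$ and $\varprojlim^1M_r=0$, and $M$ has dense image in each Banach module $M_r$.
\end{itemize}
Exactness of a complex of finitely generated free $D$-modules can thus be checked over the $D_r$. It follows that $D$ is flat over $U(\lie_K)$, and hence over the enveloping algebra of any subalgebra of $\lie_K$.

\section{Injective dimension and the Auslander condition}

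We turn to the abstract ring $D$. In this section we fix a sequence of radii increasing to $1$ and write $D_n$, $M_n$ for the corresponding levels.

Let $M$ be coadmissible and $N$ an arbitrary $D$-module. We have an exact sequence $0\to M\to\prod M_n\to\prod M_n\to0$, and $\Ext_D^i(N,M_n)=\Ext^i_{D_n}(N_n,M_n)$ by flatness. This gives exact sequences
\begin{equation}\label{milnor}
0\to{\varprojlim}^1\Ext^{i-1}_{D_n}(N_n,M_n)\to\Ext^i_D(N,M)\to\varprojlim\Ext^i_{D_n}(N_n,M_n)\to0.
\end{equation}

\begin{theorem}\label{gorenstein}
Every coadmissible $D$-module has injective dimension $\leq d$, and $D$ has injective dimension $d$ on both sides. Every finitely generated $D$-module satisfies the Auslander condition.
\end{theorem}

\begin{proof}
Let $N$ be finitely generated. By flatness, the right modules $\Ext^i_{D_n}(N_n,D_n)$ form a compatible family for each $i$. Write $E_n$ for this family when $i=d$.

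Let $M$ be coadmissible. By Baer's criterion we must show $\Ext_D^{d+1}(N,M)=0$ for cyclic $N$. By (\ref{milnor}) and Theorem \ref{allradii} this group is $\varprojlim^1\Ext^d_{D_n}(N_n,M_n)$. As $\Ext^d_{D_n}(N_n,-)$ is right exact, we have $\Ext^d_{D_n}(N_n,M_n)=E_n\otimes_{D_n}M_n$. Choose $\xi_1,\xi_2,\ldots\in\varprojlim E_n$ and $a_1\leq a_2\leq\cdots$ such that $\xi_1,\dots,\xi_{a_n}$ generate $E_n$. We obtain surjections
\[M_n^{a_n}\to E_n\otimes_{D_n}M_n,\qquad(y_i)_i\mapsto\sum\xi_i\otimes y_i.\]
For $a_n<i\leq a_{n+1}$ write $\xi_i=\sum_{j\leq a_n}\xi_j\delta_{ji}$ in $E_n$. The maps
\[M_{n+1}^{a_{n+1}}\to M_n^{a_n},\qquad(y_i)_i\mapsto\Big(y_j+\sum_{i>a_n}\delta_{ji}y_i\Big)_j,\]
are compatible with these surjections. They are continuous maps of Banach spaces with dense image. So $\varprojlim^1M_n^{a_n}=0$ by the Mittag-Leffler theorem, and $\varprojlim^1$ of the quotient system vanishes too.

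Taking $M=D$ in (\ref{milnor}) shows that $\Ext_D^i(N,D)$ is coadmissible with levels $\Ext^i_{D_n}(N_n,D_n)$. If $Y$ is any submodule, then $Y_n\subseteq\Ext^i_{D_n}(N_n,D_n)$ by flatness. Hence $\Ext^j_{D_n}(Y_n,D_n)=0$ for $j<i$. Now (\ref{milnor}), for right modules, gives $\Ext_D^j(Y,D)=0$ for $j<i$.

Finally, $D^\infty:=D/D\lie$ is nonzero by (\ref{smooth}). The Chevalley--Eilenberg complex gives it a finite resolution by finitely generated free modules. Moreover
\begin{equation}\label{top}
\Ext^i_D(D^\infty,D)=\Ext^i_{U(\lie_K)}(K,U(\lie_K))\otimes_{U(\lie_K)}D=0\quad\text{for }i\neq d.
\end{equation}
A nonzero perfect complex has nonzero dual, so $\Ext^d_D(D^\infty,D)\neq0$.
\end{proof}

\begin{corollary}\label{FP}
Let $d\geq1$. If there is an exact sequence $P_d\to\cdots\to P_0\to N\to0$ with all $P_i$ finitely generated projective, then $N$ has projective dimension $\leq d$.
\end{corollary}

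\begin{proof}
The kernel $\Omega$ of $P_d\to P_{d-1}$ is coadmissible. So $\Ext^1_D(P_d/\Omega,\Omega)=\Ext_D^{d+1}(N,\Omega)=0$, and $P_d/\Omega$ is projective.
\end{proof}

\begin{proposition}\label{gldim}
If $d\geq1$ then the global dimension of $D$ is greater than $d$.
\end{proposition}

\begin{proof}
By (\ref{smooth}) and Maschke's theorem, $D^\infty=\varprojlim K[G/H_m]$ is a product $\prod_{m\geq0}S_m$ of infinitely many nonzero algebras. Each $S_m$ is a direct summand of the $D$-module $D^\infty$. It is therefore perfect, and by (\ref{top}) there is a class $0\neq\xi_m\in\Ext_D^d(S_m,D)$.

Let $X:=\bigoplus_{m\geq0}D$. Placing $\xi_m$ in the $m$-th summand defines a class in $\Ext^d_D(\bigoplus S_m,X)=\prod\Ext_D^d(S_m,X)$. Since $D^\infty$ is perfect, every class in $\Ext_D^d(D^\infty,X)$ involves only finitely many summands of $X$. So our class does not extend to $D^\infty$, and $\Ext_D^{d+1}(D^\infty/\bigoplus S_m,X)\neq0$.
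\end{proof}

\section{A module of infinite flat dimension}

In this last section $\lie$ is not solvable. We construct an infinite complex of perfect $D$-modules whose homology is too large to be covered by any perfect complex.

For a finite extension $K'/K$ we have $D(G,K')=K'\otimes_KD$. A finitely presented $D(G,K')$-module $M$ is finitely presented over $D$, and it is a direct summand of $K'\otimes_KM$. So if $M$ has infinite flat dimension, it still does over $D$. We may therefore assume that $K$ splits a Cartan subalgebra $\ft$ of a Levi subalgebra of $\lie$.

Choose a root $\al$ and a corresponding subalgebra $\fs\simeq\mathfrak{sl}_2$ of $\lie_K$, with basis $e,f,u$ satisfying
\[[u,e]=e,\qquad[u,f]=-f,\qquad[e,f]=2u.\]
Choose $t\in\ft\cap\Lambda$ with $\lambda:=\al(t)\neq0$; note that $|\lambda|\leq p^{-\kappa}$. Put
\[g:=\exp t\in H,\qquad q:=\exp\lambda,\qquad z:=t-\lambda u,\qquad\fa:=\fs\oplus Kz.\]
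The element $z$, which may be zero, is central in $\fa$. The number $q$ is not a root of unity. Conjugation by $g$ fixes $u$ and $z$, and multiplies $e$ by $q$ and $f$ by $q^{-1}$. Let $\mathcal W$ be the category of finitely generated $U(\fa)$-modules which are killed by $z$ and on which $u$ is diagonalizable with integer eigenvalues, called weights.

Let $\Delta:=fe+u(u+1)$ be the Casimir element and $S:=U(\fa)/(z,\Delta)$. Then $S$ is a free right $K[u]$-module on $1,e^i,f^i$ $(i\geq1)$, and in $S$ we have $fe=-u(u+1)$ and $ef=-u(u-1)$. For $j\in\Z$ the module $W_j:=S/S(u-j)$ lies in $\mathcal W$ and has each integer as a weight of multiplicity one.

For $j\geq1$ the relations show that $f$ is bijective on $W_j$, and that $e$ kills exactly the weights $-1$ and $0$. So $W_j$ is generated by any nonzero vector of positive weight, whence $W_j\simeq W_1=:W^+$. Symmetrically, $W_j\simeq W_{-1}=:W^-$ for $j\leq-1$. Sending the generator to a nonzero vector of the same weight defines a map $W^-\to W^+$ which is bijective on negative weights and zero on all others. Likewise there is a map $W^+\to W^-$ which is bijective on positive weights and zero on all others. We obtain a periodic complex
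\[C:\quad\cdots\to W^-\to W^+\to W^-\to W^+\to0,\]
ending in degree $0$. For every $j\geq1$, $H_j(C)$ is the trivial module $K$.

For $X\in\mathcal W$ there is a natural $D$-linear automorphism $\gamma$ of $D\otimes_{U(\fa)}X$, given by
\[\gamma(\delta\otimes x):=q^{-j}\delta g\otimes x\qquad\text{for $x$ of weight $j$}.\]
Let $m=m(r)$. In $D_r$ we have $g^{p^m}=\exp(p^mt)$, and $t$ acts on weight $j$ by $j\lambda$. By continuity, $\gamma^{p^m}=1$ on $D_r\otimes_{U(\fa)}X$.

For $n\geq1$ let $\Phi_n$ be the $p^n$-th cyclotomic polynomial, and let $T_n(X)$ be the cokernel of $\Phi_n(\gamma)$ on $D\otimes_{U(\fa)}X$. It is coadmissible. Since $Y^{p^m}-1$ is separable, $T_n(X)_r$ is naturally a direct summand of $D_r\otimes_{U(\fa)}X$, and it is zero for $n>m(r)$. In particular $T_n$ is exact. For any sequence of positive integers $N_n$, the formula
\[T(X):=\prod_{n\geq1}T_n(X)^{N_n}\]
thus defines an exact functor from $\mathcal W$ to coadmissible modules. The point of the next lemma is that it holds however fast the $N_n$ grow.

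\begin{lemma}\label{perfect}
The modules $T(W^+)$ and $T(W^-)$ have finite resolutions by finitely generated projective $D$-modules.
\end{lemma}

\begin{proof}
By flatness, $V:=D\otimes_{U(\fa)}S=D/(Dz+D\Delta)$ has such a resolution. The closed subalgebra $O\subseteq D$ generated by $g$ commutes with $z$ and $\Delta$, so it acts on $V$ by right multiplication. Put $\psi_{n,j}:=p^{-1}\Phi_n(q^{-j}g)\in O$. Since $\|q^{-j}g-1\|_r\leq\rho<1$, we have $\|\psi_{n,j}-1\|_r\to0$ as $n\to\infty$, uniformly in $j$. Hence the products
\[\varphi:=\prod_{n\geq1}\prod_{j=1}^{N_n}\psi_{n,j},\qquad t-j\lambda=\log(q^{-j}g)=(q^{-j}g-1)\prod_{n\geq1}\psi_{n,j}\]
converge in $O$.

On $V_r$, right multiplication by $t-j\lambda$ equals right multiplication by $\lambda(u-j)$. By flatness this map is injective with cokernel $D_r\otimes_{U(\fa)}W_j$. On the cokernel, $q^{-j}g$ acts as $\gamma$. As $\psi_{n,j}$ divides $t-j\lambda$, it is injective on $V_r$ with cokernel $T_n(W_j)_r$.

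The $\psi_{n,j}$ are pairwise coprime as polynomials in $g$, because $q$ is not a root of unity. In the closure of $O$ in $D_r$, the element $\varphi$ is a unit times any sufficiently long finite partial product. By the Chinese remainder theorem, the natural sequence
\[0\to V\xrightarrow{\ \varphi\ }V\to\prod_{n\geq1}\prod_{j=1}^{N_n}T_n(W_j)\to0\]
is exact at every level $r$, hence exact. Since $W_j\simeq W^+$ for all $j\geq1$, its last term is isomorphic to $T(W^+)$. For $W^-$ use $j=-1,\dots,-N_n$.
\end{proof}

Next we detect the homology of $C$ by complexes of $\lie$-modules with finite dimensional homology.

\begin{lemma}\label{detect}
For each $j\geq1$ there is a bounded complex $Z$ of $U(\lie_K)$-modules whose homology modules are $0$ or the trivial module $K$, together with a morphism $\tau_{\geq1}C\to Z$ in the derived category of $U(\fa)$ which is bijective on $H_j$.
\end{lemma}

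\begin{proof}
Let $\beta$ be the Killing form of $\lie_K$ and $\omega(x,y,w):=\beta([x,y],w)$ the Cartan $3$-cocycle. We have $\omega(e,f,u)=2\beta(u,u)\neq0$, since the eigenvalues of $\mathrm{ad}\,u$ are rational and not all zero. So the restriction of $\omega$ spans $H^3(\fs,K)$, and
\[H^*(\fa,K)=(K\oplus K\omega)\otimes H^*(Kz,K).\]

Let $P=U(\lie_K)\otimes\bigwedge^\bullet\lie_K$ be the Chevalley--Eilenberg resolution of $K$. Contraction with $\omega$ is a $U(\lie_K)$-linear map $\iota:P\to P$ of degree $-3$. It anticommutes with the differential, has square zero, and represents $\pm\omega$. Put
\[Z:=\bigoplus_{i=0}^jP[j-2i],\]
and add to the differential the maps $\iota$ from the $i$-th summand to the $(i-1)$-st, for $1\leq i\leq j$. Then $Z$ is a filtered complex with graded pieces quasi-isomorphic to $K[j-2i]$. By parity, its homology is $K$ in the degrees $j-2i$ and zero elsewhere. The summand $i=0$ gives a morphism $K[j]\to Z$ which is bijective on $H_j$.

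In the derived category of $U(\fa)$ the groups $\Hom(K[a],Z)$ are the abutment of a spectral sequence with first page $H^{j-2i-a}(\fa,K)$, $0\leq i\leq j$. Its first differential is multiplication by $\pm\omega$. On $H^*(\fa,K)$ the kernel and the image of this multiplication coincide. So the second page has only terms with $i=0$ and $a\in\{j-1,j\}$, and terms with $i=j$ and $a\leq-j-3$. Thus $\Hom(K[a],Z)=0$ for $0\leq a\leq j-2$.

The obstruction to extending $H_j(C)[j]=K[j]\to Z$ to $\tau_{\leq j}\tau_{\geq1}C$ lies in $\Hom((\tau_{\leq j-1}\tau_{\geq1}C)[-1],Z)$. The source here is an iterated extension of the $K[a]$ with $0\leq a\leq j-2$. So the obstruction vanishes.
\end{proof}

We now choose the multiplicities. For each $n$ take a radius $r_n$ such that $g$ has order at least $p^n$ in $\Gamma_n:=G/H_{m(r_n)}$, and put
\[N_n:=n\,|\Gamma_n|^2,\qquad\mathcal C:=T(C).\]

\begin{proposition}\label{large}
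Let $j\geq1$ and let $Q$ be a bounded complex of finitely generated free $D$-modules. No morphism $Q\to\tau_{\geq1}\mathcal C$ is surjective on $H_j$.
\end{proposition}

\begin{proof}
Take $Z$ as in Lemma \ref{detect} and put $Z_n:=D_{r_n}\otimes_{U(\lie_K)}Z$. By flatness and (\ref{smooth}), each homology module of $Z_n$ is $0$ or $K[\Gamma_n]$. In the derived category of $D$ consider the composite
\[\tau_{\geq1}\mathcal C=T(\tau_{\geq1}C)\to\big(T_n(\tau_{\geq1}C)_{r_n}\big)^{N_n}\to\big(D_{r_n}\otimes_{U(\fa)}\tau_{\geq1}C\big)^{N_n}\to Z_n^{N_n}.\]
On $H_j$ it is the projection onto $T_n(K)^{N_n}$ followed by $N_n$ copies of a map $T_n(K)\to K[\Gamma_n]$. Up to a nonzero scalar, this map sends the class of $1$ to the idempotent in the group algebra of $\langle g\rangle\subseteq\Gamma_n$ belonging to the characters of order $p^n$. That idempotent is nonzero by the choice of $r_n$. Hence the image of $H_j(\mathcal C)$ in $H_j(Z_n^{N_n})$ has $K$-dimension at least $N_n$.

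Let $\nu$ be the total rank of $Q$. Induction on $\nu$ shows $\dim_K\Hom(Q,Z_n)\leq\nu|\Gamma_n|$. The components of any morphism $Q\to Z_n^{N_n}$ lie in this space, so the morphism factors through a sum of $\nu|\Gamma_n|$ copies of $Z_n$. Its image on $H_j$ then has dimension at most $\nu|\Gamma_n|^2$. For $n>\nu$ this is less than $N_n$.
\end{proof}

\begin{theorem}\label{infinite}
The $D$-module $M:=H_0(\mathcal C)$ is finitely presented and has infinite flat dimension.
\end{theorem}

\begin{proof}
By Lemma \ref{perfect}, $M$ is the cokernel of a map of finitely presented modules. The same lemma shows that $\mathcal C$ is quasi-isomorphic to a bounded below complex of finitely generated projective modules. Fix $j\geq1$, let $I$ be the set $H_j(\mathcal C)$, and regard the product $D^I$ as a right module. Then
\[H_j(D^I\otimes^{\mathbb L}_D\mathcal C)=H_j(\mathcal C)^I.\]

Suppose $\Tor_j^D(D^I,M)=0$. The triangle $\tau_{\geq1}\mathcal C\to\mathcal C\to M$ shows that the tautological element $(y)_{y\in I}\in H_j(\mathcal C)^I$ lifts to $H_j(D^I\otimes_D^{\mathbb L}\tau_{\geq1}\mathcal C)$. Represent $\tau_{\geq1}\mathcal C$ by a bounded below complex of free modules. A cycle representing the lift involves finitely many basis vectors, and these lie in a bounded subcomplex $Q$ of finitely generated free modules. So the tautological element comes from $H_j(D^I\otimes_DQ)=H_j(Q)^I$. This means that $H_j(Q)\to H_j(\mathcal C)$ is surjective, contradicting Proposition \ref{large}. Hence $\Tor_j^D(-,M)\neq0$ for all $j\geq1$.
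\end{proof}

Together with Proposition \ref{gldim} this proves part (iii) of the theorem. It also shows that the hypothesis of Corollary \ref{FP} cannot be weakened to finite presentation. Over a coherent ring every finitely presented module satisfies that hypothesis, so we obtain the

\begin{corollary}
If $\lie$ is not solvable, then $D(G,K)$ has infinite global and weak global dimension and is not coherent.
\end{corollary}

\end{document}
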